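\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title[The threshold for Montgomery's inequality]{The threshold for Montgomery's inequality on dynamic colourings of regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $r\le d$, a proper colouring of a $d$-regular graph $G$ is \emph{$r$-dynamic} if every neighbourhood receives at least $r$ colours. Let $\chi_r(G)$ be the least number of colours in such a colouring.

The inequality $\chi_r(G)\le\chi(G)+2r-2$ is tight for $K_{d,d}$. Its case $r=2$ is Montgomery's conjecture, which is known to be false. We show that for $d\ge Cr$ the inequality holds for all $d$-regular graphs once $r\ge C\log^2 d/\log\log d$, and that this threshold is sharp up to the constant $C$. Below the threshold we determine, up to a constant factor, by how much the inequality can fail.
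\end{abstract}

\maketitle

\section{Introduction}
All graphs are finite and simple, and logarithms are natural. A vertex of a coloured graph \emph{sees} the colours of its neighbours. A proper colouring is \emph{$r$-dynamic} if each vertex $v$ sees at least $\min\{r,d(v)\}$ colours, and $\chi_r(G)$ is the least number of colours in an $r$-dynamic colouring of $G$. The parameter is due to Montgomery \cite{M01}, who conjectured that $\chi_2(G)\le\chi(G)+2$ when $G$ is regular. The underlying problem is to determine
\[
g(r,d):=\max\{\chi_r(G)-\chi(G) : G\text{ is $d$-regular}\}.
\]
Since $\chi_r(K_{d,d})=2r$ for $r\le d$, the strongest bound one could hope for is
\begin{equation}\label{e:M}
\chi_r(G)\le\chi(G)+2r-2 .
\end{equation}
We call \eqref{e:M} \emph{Montgomery's inequality}, as the conjecture is its case $r=2$.

Bowler, Erde, Lehner, Merker, Pitz and Stavropoulos \cite{B17} refuted the conjecture. For all $r,n\ge2$ they found regular graphs with $\chi=n$ and $\chi_r=rn$, and these violate \eqref{e:M} when $n\ge3$. Their examples have $r=O(\log d)$.

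In the other direction, Alishahi \cite{A11} proved that $g(2,d)=O(\log d)$, and Taherkhani \cite{T16} proved that $g(r,d)=O(r\log d)$ for $r$ up to order $d/\log d$. The results of Dai, Ouyang and Pirot \cite{DOP24} on the more restrictive $r$-odd colourings, applied to a random set of vertices, give $g(r,d)=O(r+\log d)$ for $r$ up to order $d$.

We determine the first term of $g(r,d)$ exactly and the second up to a constant factor. Put
\[
L(r,d):=\frac{\log d}{(1+\rho)\log(2+\rho)},\qquad\text{where }\rho=\frac{r}{\log d}.
\]

\begin{theorem}\label{t:main}
There are constants $c,C>0$ such that, for all $r\ge2$ and $d\ge Cr$,
\[
2r-2+\lfloor cL(r,d)\rfloor\le g(r,d)\le 2r-2+\lfloor CL(r,d)\rfloor .
\]
\end{theorem}

The function $L(r,d)$ decreases in $r$, and has order $1$ when $r$ has order $\log^2d/\log\log d$. The following is therefore immediate.

\begin{theorem}\label{t:threshold}
There are constants $c,C>0$ with the following property for all $r\ge2$ and $d\ge Cr$. If $r\ge C\log^2d/\log\log d$, then every $d$-regular graph satisfies \eqref{e:M}. If $r\le c\log^2d/\log\log d$, then some $d$-regular graph does not.
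\end{theorem}

We do not treat the range $d<Cr$. Some restriction is needed, because the $d$-regular incidence graph of a projective plane is bipartite and has $\chi_d\ge d^2-d+1$.

Multiplicative bounds have also been studied. Jahanbekam, Kim, O and West \cite{JKOW16} showed that $\chi_r(G)\le r\chi(G)$ for $d$-regular $G$ with $d\ge(3+o(1))r\log r$. They take the product of a proper colouring with an $r$-colouring in which every vertex sees all colours, and the second factor need not exist when $d=o(r\log r)$. Nevertheless a linear degree suffices. By the example above, this is the correct order.

\begin{theorem}\label{t:mult}
There is a constant $C$ such that $\chi_r(G)\le r\chi(G)$ for all $r\ge2$ and every $d$-regular graph $G$ with $d\ge Cr$.
\end{theorem}

Finally, the problem is related to the conjecture of Berge and Payan that regular graphs have two disjoint maximal independent sets, which Payan \cite{P78} disproved. An equivalent form of that conjecture (see \cite{B17}) asks for two disjoint independent sets such that every vertex has a neighbour in at least one of them. This statement becomes true when taken with multiplicity.

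\begin{theorem}\label{t:BP}
There are constants $c,C>0$ with the following property for all $s\ge2$ and $d\ge Cs$. If $s\ge C\log^2d/\log\log d$, then every $d$-regular graph has $2s$ disjoint independent sets such that each vertex has neighbours in at least $s$ of them. If $s\le c\log^2d/\log\log d$, then some $d$-regular graph has no such sets.
\end{theorem}

Section \ref{s:upper} contains the upper bounds and Section \ref{s:lower} the lower bounds. As $d\ge C$ in all four theorems, we assume throughout that $d$ is large. Implicit constants are absolute. We use the Lov\'asz Local Lemma and the inequalities of Chernoff and Harris (see \cite{AS}), as well as Bernstein's inequality for subexponential variables.

\section{Construction of the colourings}\label{s:upper}
Let $G$ be $d$-regular. Our goal is a family of disjoint independent sets, half of which meet any given neighbourhood. These will receive new colours. The sets are produced in pairs by a random experiment. A neighbourhood meets more than one member of a pair on average, unless it is nearly a side of an almost complete bipartite subgraph. In each such subgraph we reserve one member of the pair for each side, and enlarge it there afterwards.

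For large $r$ we work in batches, as in the R\"odl nibble, which was applied to related colouring problems in \cite{CDOP25,KP24}. Given $U\subseteq V(G)$, write $S_v:=N(v)\cap U$ for $v\in V(G)$, and call these sets \emph{traces}. We say that $U$ is \emph{$(D,\alpha)$-balanced} if $d/2\le D\le d$ and $(1-\alpha^3)D\le|S_v|\le D$ for all $v\in V(G)$. One batch is described by the next proposition.

\begin{prop}\label{p:batch}
There are constants $K\ge1$ and $\alpha_0>0$ such that the following holds. Let $0<\alpha\le\alpha_0$, let $U$ be $(D,\alpha)$-balanced, and let $b>h\ge0$ and $m\ge1$ be integers with
\[
K\alpha^{-2}\log d\le b\le d^{1/10},\qquad m\le\alpha^{-2}/K,\qquad \binom bh\alpha^{m(h+1)/4}\le d^{-2}.
\]
Put $p:=10^4bm/D$. Then there are a set $Z\subseteq U$ and $2b$ disjoint independent subsets of $Z$ such that every trace $S$ meets at least $b-h$ of them and satisfies
\[
\bigl||S\cap Z|-2p|S|\bigr|\le(\alpha^{-1/8}+\sqrt m)\sqrt b\,\log d .
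\]
\end{prop}

Until the proposition is proved, we fix its parameters and work in $G[U]$. Put $T:=\alpha^{-1/8}$. Give each ordered pair $(u,w)$ of adjacent vertices an independent Poisson process of rate $D^{-2}$ on $[0,\infty)$. An arrival of this process is \emph{red at $u$} and \emph{blue at $w$}, and $u,w$ are its \emph{ends}. Let $I_0$ be the set of vertices $u$ whose first red arrival occurs by time $T$ and precedes all red arrivals in $S_u$. Define $J_0$ in the same way using blue. Both sets are independent.

The \emph{defect} of a trace $S$ is
\[
\theta(S):=D^{-3}\sum_{u,u'\in S}|S_u\setminus S_{u'}|+D^{-2}\sum_{u\in S}|S_u\cap S| .
\]
Note that $\theta(S)\le2$. Selecting local minima of a random order is a standard device \cite{L86}, and the term $1/2$ below comes from an argument of M\'etivier, Robson, Saheb-Djahromi and Zemmari \cite{MRSZ11}. We also need the gain from the defect and the correlation between the two sets.

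\begin{lemma}\label{l:hit}
Let $S$ be a trace of defect $\theta$. Each of $I_0$ and $J_0$ meets $S$ with probability at least $1/2+\theta/27-O(\alpha^3)$. The probability that neither does is $O(\theta+\alpha^3)$.
\end{lemma}
\begin{proof}
The first red arrival times at the vertices are independent exponential variables with rates in $[(1-\alpha^3)/D,1/D]$. Order the vertices by these times. The probability that $u$ precedes all of $S_u$ but comes after time $T$ is at most $2e^{-T/2}/D$. We may therefore ignore the time limit, at a total cost of $O(\alpha^3)$.

Put $\sigma:=\sum_{u\in S}|S_u\cap S|$. A vertex $u\in S$ is first in $S\cup S_u$ with probability at least
\[
\frac{1-\alpha^3}{|S\cup S_u|}\ge(1-\alpha^3)\Bigl(\frac1{2D}+\frac{|S_u\cap S|}{4D^2}\Bigr),
\]
and then $u\in I_0$. Next let $u,u'\in S$ be non-adjacent and let $w\in S_u\setminus(S_{u'}\cup S)$. With probability at least $(1-\alpha^3)^3/(3D)^3$, the first three vertices of $S\cup S_u\cup S_{u'}$ are $w,u,u'$ in this order, and then $u'\in I_0$. There are at least $\sum_{u,u'\in S}|S_u\setminus S_{u'}|-2D\sigma$ such triples. All these events are disjoint. Indeed, in each of them $u$ is first in $S$, and in the second kind $u'$ is second in $S$ and $w$ is the unique vertex of $S_u$ before $u$. Summing, and using $1/4-2/27\ge1/27$, gives the first claim.

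For $u\in S$ put $z_u:=D^{-2}\sum_{u'\in S}|S_{u'}\setminus S_u|$. At most $(2+z_u)D^2$ ordered pairs have an end in $S$ or their red end in $S_u$. So the first arrival among these pairs is red at $u$ with probability at least $(1-\alpha^3)(1/2-z_u/4)/D$, and in that case $u\in I_0$. These events are disjoint and $\sum_u z_u\le\theta D$, so their union has probability at least $1/2-O(\theta+\alpha^3)$. The same holds for blue. The red and blue unions can both occur only if the first arrival with an end in $S$ has both ends in $S$. This has probability at most $2\sigma/D^2\le2\theta$, and the second claim follows.
\end{proof}

We now isolate the traces of small defect. Let $A,B\subseteq U$ be disjoint and non-empty, and let $Q=A\cup B$. For $w\in U$, let $Dy_Q(w)$ be the number of edges from $w$ to $Q$ that do not run between $A$ and $B$. We call $Q$ a \emph{block} with \emph{sides} $A$ and $B$ if $|A|,|B|\le D$, every vertex of either side has at least $(1-\alpha)D$ neighbours in the other, and
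\begin{equation}\label{e:block}
\sum_{w\in U}\min\{y_Q(w),\alpha\}\le2\alpha^2D .
\end{equation}
The degree condition gives $\sum_wy_Q(w)\le2\alpha D$.

Fix a maximal family of disjoint blocks, with union $W$. After the next lemma, `block' and `side' always refer to this family. An edge is \emph{main} if it joins the two sides of a block in the family. A trace is \emph{close} to a side $A$ of a block in the family if it contains at least $(1-\sqrt\alpha)D$ vertices of $A$. It is \emph{far} if it is close to no such side.

\begin{lemma}\label{l:far}
Every far trace $S$ satisfies $\theta(S)>\alpha^2/100$ and
\[
\theta(S)\ge\frac{\sqrt\alpha}{2D^2}\sum_{u\in S}|S_u\cap W| .
\]
\end{lemma}
\begin{proof}
A vertex $w\in W$ has at most $(1-\sqrt\alpha+\alpha)D$ neighbours in $S$. Hence $w\notin S_{u'}$ for at least $\sqrt\alpha D/2$ vertices $u'\in S$, which gives the second inequality.

Suppose that $\theta(S)\le\beta:=\alpha^2/100$. By averaging, some $z\in S$ satisfies
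\[
\sum_{u\in S}|S_z\setminus S_u|+D|S_z\cap S|\le2\beta D^2 .
\]
There are then at least $|S||S_z|-2\beta D^2\ge(1-3\beta)D^2$ edges between $S$ and $S':=S_z\setminus S$. Delete from each of these sets the vertices with fewer than $(1-\alpha/2)D$ neighbours in the other. Each loses at most $6\beta D/\alpha\le\alpha D/2$ vertices, so the remaining sets $A'\subseteq S$ and $B'\subseteq S'$ satisfy the degree condition for a block. The deleted vertices contribute at most $\alpha^2D$ to the sum in \eqref{e:block}. The others contribute at most $6\beta D$, since the edges counted for them do not run between $S$ and $S'$. Thus $A'\cup B'$ is a block.

By maximality it meets a block $A\cup B$ of the family. Name the sides so that $A\cap A'$ or $B\cap B'$ is non-empty. A vertex in either intersection has at least $(1-2\alpha)D$ neighbours in the other, so both have at least this size. Hence $S$ is close to $A$, a contradiction.
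\end{proof}

Next we prune $I_0$ and $J_0$ to leave room in every block. Let $n(w)$ be the number of arrivals up to time $T$ with an end at $w$. Call $u$ \emph{heavy for} a block $Q$ if $y_Q(u)>0$ and
\[
\sum_{w:\ y_Q(w)\le y_Q(u)}n(w)y_Q(w)>3/2 .
\]
Obtain $I_1$ and $J_1$ from $I_0$ and $J_0$ by removing every vertex that is heavy for some block. Considering a remaining vertex with the largest value of $y_Q$, we see that
\begin{equation}\label{e:load}
\sum_{w\in I_1}y_Q(w)+\sum_{w\in J_1}y_Q(w)\le3/2\qquad\text{for every block }Q.
\end{equation}

In each block we declare one side red and the other blue. The \emph{cost} of a declaration is the number of ordered pairs $(w,a)$, joined by a non-main edge, with $w\in I_1$ and $a$ on the red side or with $w\in J_1$ and $a$ on the blue side. By \eqref{e:load}, the two possible costs sum to at most $3D/2$. We use the declaration that agrees with the first arrival on a main edge of the block, unless its cost exceeds $3D/4$, in which case we use the other. Let $I$ be $I_1$ without the blue sides, and let $J$ be $J_1$ without the red sides. Then
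\begin{equation}\label{e:room}
\text{at most $3D/4$ vertices of any red side have a neighbour in $I$,}
\end{equation}
and likewise for blue sides and $J$.

\begin{lemma}\label{l:moment}
There is a constant $\lambda>0$ such that, if $S$ is a far trace and $X$ is the number of the sets $I,J$ that meet $S$, then $\EE e^{-\lambda(X-1)}\le e^{-\lambda\alpha^2/10^4}$.
\end{lemma}
\begin{proof}
We first show that for every $u\in U$,
\begin{equation}\label{e:loss}
\PP(u\in I_0\setminus I)=O\bigl(\alpha T^2|S_u\cap W|/D^2\bigr).
\end{equation}
By the Mecke formula for Poisson processes \cite[Theorem 4.1]{LP17}, the left side equals $D^{-2}\sum_{w\in S_u}\int_0^Tq(w,t)\,dt$. Here $q(w,t)$ is the probability that, when an extra arrival is inserted at $(u,w)$ at time $t$, it is the first red arrival in $\{u\}\cup S_u$ and $u$ is pruned.

Let $Q$ be a block with $y:=y_Q(u)>0$. Put $f(a):=y_Q(a)$ if $y_Q(a)\le y$ and $f(a):=0$ otherwise. Let $Y:=\sum_an(a)f(a)$, computed before the insertion. Then $\EE Y\le4\alpha T$. Each arrival contributes at most $2y$ to $Y$, so $\operatorname{Var}Y\le8\alpha Ty$, and Chebyshev's inequality gives $\PP(Y>1/4)=O(\alpha Ty)$. The inserted arrival adds at most $1+f(w)$. Thus $u$ is heavy for $Q$ only if $Y>1/4$ or $f(w)>1/4$. The latter holds for at most $8\alpha D$ vertices $w$, and for none unless $y>1/4$. So heaviness for $Q$ contributes $O(\alpha T^2y/D)$ to the left side of \eqref{e:loss}. This suffices, since $\sum_Qy_Q(u)\le|S_u\cap W|/D$.

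It remains to consider the event that $u$ lies in a side $A$ of a block $Q=A\cup B$ and that $A$ is declared blue. At most $\alpha D$ choices of $w$ lie outside $B$. For $w\in B$, one of two things must happen. The first is a red arrival in $B\setminus S_u$ before time $t$, which has probability at most $\alpha T$. The second is that declaring $A$ red costs more than $3D/4$, so that $\sum_an(a)y_Q(a)>3/4$. The inserted arrival adds at most $2\alpha$ to this sum, so by Markov's inequality this has probability $O(\alpha T)$. The total contribution is $O(\alpha T^2/D)$. As $|S_u\cap W|\ge D/2$ in this case, \eqref{e:loss} follows.

Write $\theta=\theta(S)$. By \eqref{e:loss}, its blue analogue and Lemma \ref{l:far}, the probability that some vertex of $S$ is pruned is $O(\alpha^{1/4}\theta)$. Also $\alpha^3=O(\alpha\theta)$. Lemma \ref{l:hit} now gives $\EE X-1\ge\theta/27$ and $\PP(X=0)=O(\theta)$, provided $\alpha_0$ is small. For a small constant $\lambda$ we obtain
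\[
\EE e^{-\lambda(X-1)}=1+(e^\lambda+e^{-\lambda}-2)\PP(X=0)-(1-e^{-\lambda})(\EE X-1)\le1-\frac{\lambda\theta}{100}.
\]
Since $\theta>\alpha^2/100$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:batch}]
Run the experiment $b$ times independently. Denote the pruned sets by $I^i,J^i$ for $i\in[b]$, and their union by $M$. Independently, choose a reservoir $R\subseteq U$ by taking each $u$ independently with probability $2p-b\,\PP(u\in I)-b\,\PP(u\in J)$. This lies in $[p,2p]$, because $\PP(u\in I_0),\PP(u\in J_0)\le2/D$.

Call a vertex of $W$ \emph{quiet} if it sends at most $100\alpha^2D$ non-main edges to $W$. We have $y_Q(w)\le\alpha$ for all $w\in W$, so by \eqref{e:block} all but at most $D/50$ vertices of each block are quiet. For each side $A$ fix a vertex $w_A$ of the opposite side. Let $F_{A,i}$ be the set of quiet vertices of $A\cap S_{w_A}$ that have no neighbour in $I^i$ if $A$ is red in run $i$, and no neighbour in $J^i$ otherwise. By \eqref{e:room}, $|F_{A,i}|\ge D/5$.

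For a trace $S$ put $N_S:=\sum_i(|S\cap I^i|+|S\cap J^i|)$. We claim that each instance of the following statements fails with probability at most $d^{-30}$.
\begin{enumerate}[label=(\roman*)]
\item A far trace meets at least $b+200$ of the $2b$ sets $I^i,J^i$.
\item $N_S\le|S\cap M|+200$ and $|S\cap M\cap R|\le200$.
\item $N_S+|S\cap R|$ differs from its mean $2p|S|$ by at most $\frac12(T+\sqrt m)\sqrt b\log d$.
\item $|F_{A,i}\cap R|\ge pD/6$.
\item If $S$ is close to $A$, then $|(A\setminus S)\cap R|\le4\sqrt\alpha\,pD$.
\item A quiet vertex sends at most $400\alpha^2pD$ non-main edges to $W\cap R$.
\end{enumerate}
For large $K$, statement (i) follows from Lemma \ref{l:moment} and Markov's inequality, and (iv)--(vi) follow from Chernoff's bound. Each summand $V$ of $N_S$ is at most twice a Poisson variable of mean at most $2T$, so $\EE e^{V/T}=O(1)$. Bernstein's inequality for $N_S$ and Chernoff's bound for $|S\cap R|$ now give (iii).

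For (ii), let $\nu$ be the number of arrivals up to time $T$, over all runs, with an end in $S$. It is Poisson with mean at most $2bT\le2d^{17/160}$, so $\nu\le d^{1/8}$ except with probability at most $d^{-40}$. Given $\nu$, these arrivals occur at independent uniform pairs from a set of at least $D^2/2$ pairs. Each shares a vertex of $S$ with an earlier one with conditional probability at most $8\nu/D$. The probability that this happens $100$ times is at most $(8\nu^2/D)^{100}\le d^{-40}$, and otherwise the first inequality holds. Since $|S\cap M|\le2\nu$ and $p=O(d^{-4/5})$, the second fails with probability at most $(4\nu p)^{200}\le d^{-40}$. This proves the claim.

Blocks have diameter at most $3$. It follows that each instance can be assigned to a vertex of $G$ so that it is determined by the random choices within distance $12$ of that vertex, with at most $d$ instances per vertex. Each instance is then mutually independent of all but $d^{26}$ others. By the Local Lemma we can fix an outcome in which (i)--(vi) hold everywhere.

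Put $Z:=M\cup R$. The estimate for $|S\cap Z|$ follows from (ii) and (iii). Keep each vertex of $M$ in just one of the sets $I^i,J^i$ containing it. By (i) and (ii), every far trace still meets at least $b$ of them.

We finish by enlarging the sets for the sake of the close traces. For each side $A$ and each $i\in[b]$, make $m$ independent uniform \emph{picks} from $(F_{A,i}\cap R)\setminus M$. By (ii) and (iv), this set has at least $pD/10$ elements. Add the picked vertices to $I^i$ if $A$ is red in run $i$, and to $J^i$ otherwise. There are three kinds of bad event, and for each kind we sum the probabilities of the events involving a given pick.
\begin{itemize}
\item Two picks from the same side coincide. The sum is at most $10bm/(pD)=10^{-3}$.
\item Two picks added to the same set are adjacent. The edge between them is not main, so by (vi) the sum is at most $4000\alpha^2m\le4000/K$.
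\item For a trace $S$ close to $A$ and a set of $h+1$ runs, all $m(h+1)$ picks from $A$ in these runs miss $S$. At most $2d$ traces are close to $A$, so by (v) the sum is at most $2d\binom bh(40\sqrt\alpha)^{m(h+1)}$.
\end{itemize}
Give a bad event $E$ involving $j$ picks the weight $x_E:=2^j\PP(E)$. Since $80\sqrt\alpha\le\alpha^{1/4}$, the weights at any pick sum to at most $4\cdot10^{-3}+16000/K+2/d\le1/2$. The product of $1-x_{E'}$ over the events $E'$ sharing a pick with $E$ is therefore at least $2^{-j}$. By the general Local Lemma, all bad events can be avoided. The enlarged sets are then disjoint independent subsets of $Z$, and every close trace meets at least $b-h$ of them.
\end{proof}

\begin{lemma}\label{l:sets}
There are constants $C_1,C_2$ such that, for every integer $s$ with $C_1\log d\le s\le d/C_1$, the graph $G$ has $2s$ disjoint independent sets with the following property. Each vertex has neighbours in at least $s-\lfloor C_2L(s,d)\rfloor$ of them, and also has a neighbour outside their union.
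\end{lemma}
\begin{proof}
Suppose first that $s\le d^{1/10}$. Put $\rho:=s/\log d$, $\phi:=(1+\rho)\log(2+\rho)$, $\kappa:=1/(20K^2)$ and $C_2:=4/\kappa$. We apply Proposition \ref{p:batch} with $U=V(G)$, $D=d$ and
\[
b=s,\qquad\alpha^2=K/\rho,\qquad m=\lfloor\rho/K^2\rfloor,\qquad h=\lfloor C_2L(s,d)\rfloor .
\]
We may assume $h<s$, as otherwise empty sets will do. If $C_1$ is large, then $\alpha\le\alpha_0$ and $\alpha^{m/4}\le e^{-\kappa\phi}$. Since $h+1>C_2(\log d)/\phi$, we also have $es/(h+1)\le e\rho\phi\le e^{\kappa\phi/2}$. Hence
\[
\binom sh\alpha^{m(h+1)/4}\le\Bigl(\frac{es}{h+1}\,\alpha^{m/4}\Bigr)^{h+1}\le e^{-\kappa\phi(h+1)/2}\le d^{-2}.
\]
So the proposition applies, and each vertex has only $O(d^{1/5})$ neighbours in $Z$.

If $s>d^{1/10}$, write $s$ as a sum of integers $b$ between $d^{1/10}/3$ and $d^{1/10}$. Starting from $U=V(G)$ and $D=d$, apply the proposition once for each summand, with $\alpha=d^{-1/200}$, $m=1600$ and $h=0$. Its error term is at most $bd^{-1/25}$. After each application, replace $U$ by $U\setminus Z$ and $D$ by $(1-2p)D+bd^{-1/25}$. This decreases $D$, by at most $4\cdot10^7b$, so $D\ge d/2$ throughout if $C_1\ge10^8$. By induction all traces have sizes between $D-2sd^{-1/25}$ and $D$. Thus $U$ remains $(D,\alpha)$-balanced, and in particular the final traces are non-empty. Each vertex has neighbours in at least half of the sets from every batch.
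\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{t:main}]
Suppose that $r-1\ge C_1\log d$. Put $h:=\lfloor C_2L(r-1,d)\rfloor$ and apply Lemma \ref{l:sets} with $s=r-1+h$. Give the $2s$ sets their own colours, and colour the rest of $G$ properly with $\chi(G)$ further colours. As $L$ is decreasing, every vertex sees at least $s-h+1=r$ colours. So $g(r,d)\le2r-2+2h$, and $2h\le\lfloor CL(r,d)\rfloor$ for large $C$. For smaller $r$, monotonicity of $\chi_r$ in $r$ gives $g(r,d)=O(\log d)$, while $L(r,d)=\Omega(\log d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mult}]
If $r\ge\sqrt d$, the bound just proved gives $\chi_r(G)\le\chi(G)+2r-2\le r\chi(G)$. Otherwise we argue as in \cite{JKOW16}. In a uniformly random $r$-colouring, a vertex fails to see some colour with probability at most $de^{-\sqrt d}$. By the Local Lemma, there is an $r$-colouring in which every vertex sees all colours. Take its product with a proper $\chi(G)$-colouring.
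\end{proof}

\section{Construction of the extremal graphs}\label{s:lower}
We now prove the lower bound in Theorem \ref{t:main}. Following \cite{B17}, we start from complete multipartite graphs and add \emph{test vertices}, one of which must see too few colours. The next lemma lets us ignore regularity.

\begin{lemma}\label{l:reg}
Let $k\ge2$, and let $H$ be a $k$-colourable graph of maximum degree at most $d$. Suppose that in every proper $(k+q)$-colouring of $H$, some vertex of degree $d$ sees fewer than $r$ colours. Then $g(r,d)>q$.
\end{lemma}
\begin{proof}
Take two copies of $H$ and join each vertex of degree less than $d$ to its copy. The result is $k$-colourable, by shifting the colours cyclically in one copy. Repeat until the graph is $d$-regular. Vertices of degree $d$ never gain neighbours.
\end{proof}

For positive integers $t,f$ and $k=4t$, define a graph $F(t,f)$ as follows. Take disjoint sets $Y_{i,j}$ of size $\lceil d/(2k)\rceil$, for $i\in[k]$ and $j\in[2f]$, and mark one vertex in each. For $i\ne i'$, join $Y_{i,j}$ completely to $Y_{i',j}$, and join the marked vertices of $Y_{i,j}$ and $Y_{i',j'}$ for all $j,j'$. Colouring by the first index is proper, and the maximum degree is at most $d/2+3fk$. A \emph{bundle} is a union of $f$ sets $Y_{i,j}$ with the same $i$. There are at most $k4^f$ bundles, each of size at least $fd/(2k)$.

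\begin{lemma}\label{l:bundle}
Every proper $5t$-colouring of $F(t,f)$ has a monochromatic bundle.
\end{lemma}
\begin{proof}
Marked vertices with different first indices have different colours. So for at least $3t$ indices $i$, the marked vertices with first index $i$ all have the same colour. Similarly, for each $j$ at most $t$ of the sets $Y_{i,j}$ are not monochromatic. Hence, for one of these $3t$ indices $i$, at most $2f/3$ of the sets $Y_{i,j}$ are not monochromatic. Any $f$ of the others form a monochromatic bundle.
\end{proof}

This already settles the case $r\le(\log d)/128$. Take $t=\lfloor(\log d)/32\rfloor$ and $f=2k$, and for each bundle add a test vertex joined to $d$ of its vertices. There are at most $\sqrt d$ test vertices, so Lemma \ref{l:reg} gives $g(r,d)\ge t+1\ge2r+(\log d)/64$. This suffices, since $L(r,d)\le2\log d$.

From now on let $\rho=r/\log d>1/128$. Fix a small constant $\varepsilon>0$ and then a much smaller constant $c>0$, and put $h:=\lfloor cL(r,d)\rfloor$. If $h=0$, then $K_{d,d}$ gives the required bound. We may therefore assume that $1\le h\le r/2$ and $r\le\log^2d$. Set
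\begin{gather*}
t:=3r,\qquad k:=4t,\qquad f:=\lfloor(\log d)/20\rfloor,\qquad \ell:=\lceil10^7r\rho\rceil,\\
z:=\lfloor d/(\ell+k)\rfloor,\qquad n:=\lfloor d^{1/5}\rfloor,\qquad u:=\varepsilon\log d/\log(2+\rho).
\end{gather*}
Then $u\le k\le\ell$ and $600\log d\le\ell=O(\log^3d)$.

\begin{lemma}\label{l:anchors}
There are sets $M_1,\dots,M_n\subseteq[2\ell]$, each of size at most $\ell$, with the following property. If $q\le2k$ and $X_1,\dots,X_q\subseteq[2\ell]$ are non-empty sets with $\sum_j(2/3)^{|X_j|}\le(\log d)/20$, then some $M_a$ meets every $X_j$.
\end{lemma}
\begin{proof}
Put each element in each $M_a$ independently with probability $1/3$. The probability that some $M_a$ is too large is at most $ne^{-\ell/9}=o(1)$. By Harris's inequality, and since $1-y\ge e^{-2y}$ for $0\le y\le2/3$, the set $M_a$ meets all members of a given family with probability at least
\[
\prod_j\bigl(1-(2/3)^{|X_j|}\bigr)\ge d^{-1/10}.
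\]
So the property fails for this family with probability at most $\exp(-nd^{-1/10})$. There are only $\exp(O(k\ell))=\exp(O(\log^5d))$ families.
\end{proof}

A \emph{unit} is built from a complete bipartite graph whose two sides are each divided into $\ell$ \emph{cells} of size $z$. The cells are numbered $1,\dots,\ell$ on the left and $\ell+1,\dots,2\ell$ on the right. We add a complete $(k-2)$-partite graph with parts of size $n$, whose vertices are called \emph{anchors}. The $a$th anchor of each part is joined completely to the cells with numbers in $M_a$.

To form $H$, take $k$ disjoint units, and join any two cells with the same number completely. Add a disjoint copy of $F(t,f)$. Finally, for every side of a unit, every set of at most $u$ of its cells and every bundle, add a test vertex. Join it to all the other cells of that side, and to enough vertices of the bundle to make its degree $d$. This is possible because $\ell z\le d$ and
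\[
d-(\ell-u)z\le(k+u)z+\ell+k\le\frac{3kd}{\ell}\le\frac{fd}{2k}.
\]

\begin{lemma}\label{l:H}
$H$ is $k$-colourable and has maximum degree $d$.
\end{lemma}
\begin{proof}
In the $i$th unit, colour the left side $i$ and the right side $i+1$ modulo $k$, and use the other colours on the anchors. Colour $F(t,f)$ by the first index. Each test vertex then sees at most two colours, and can be given a third.

We have $\ell/u=O(\varepsilon^{-1}\rho^2\log(2+\rho))$, and so $u\log(e\ell/u)=O(\varepsilon\log(1/\varepsilon)\log d)$. For small $\varepsilon$, the number of test vertices is therefore at most $2k(e\ell/u)^uk4^f\le d^{1/5}$. A vertex in a cell has degree at most $\ell z+(k-1)z+kn+d^{1/5}\le d$. An anchor has degree at most $\ell z+kn\le d$, and a vertex of $F(t,f)$ has degree at most $d/2+3fk+d^{1/5}\le d$.
\end{proof}

\begin{lemma}\label{l:test}
In every proper $(k+2r-2+2h)$-colouring of $H$, some test vertex sees fewer than $r$ colours.
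\end{lemma}
\begin{proof}
There are at most $5t\le2k$ colours. The \emph{weight} of a colour in a unit is the number of cells of that unit on which it appears. A colour appears on at most one cell with any given number, so in some unit the weights sum to at most $4\ell$. We work in this unit.

Consider a part of the anchors. Suppose that it uses $q$ colours, the lightest of which has weight $w$. No anchor in the part sees all of these colours. So if $w\ge1$, Lemma \ref{l:anchors} gives $q(2/3)^w>(\log d)/20$. As $w\le(3/2)^w$, in every case $w\le20q/\log d$. Different parts use disjoint sets of colours. We have thus found $k-2$ colours of total weight at most $40k/\log d=480\rho$. Discard the cells on which they appear.

The remaining cells use at most $2r+2h$ colours, so those of one side use at most $r+h$. If they use more than $r-2$, keep the $r-2$ heaviest of these colours and discard the cells containing any of the others. This removes at most $4\ell(h+2)/(r-1)=O(h\rho)$ further cells. Since $h\rho\le c\log d/\log(2+\rho)$ and $c$ is small compared with $\varepsilon$, at most $u$ cells have been discarded in total.

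By Lemma \ref{l:bundle}, some bundle is monochromatic. The test vertex belonging to this bundle, our side and its discarded cells sees at most $r-1$ colours.
\end{proof}

Lemmas \ref{l:reg}, \ref{l:H} and \ref{l:test} give $g(r,d)>2r-2+2h$, which completes the proof of Theorem \ref{t:main}.

\begin{proof}[Proof of Theorem \ref{t:BP}]
In the first range $\lfloor C_2L(s,d)\rfloor=0$, and Lemma \ref{l:sets} provides the sets. Conversely, any graph with such sets satisfies $\chi_s(G)\le\chi(G)+2s$. In the second range, Theorem \ref{t:main} gives $g(s,d)\ge2s+1$.
\end{proof}

\end{document}
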